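\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\Io}{\mathcal{I}_0}
\numberwithin{equation}{section}

\begin{document}

\title{Stress concentration between two circular holes\\ via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lim and Yu proved that, under uniform normal loading, the stress outside two nearly touching circular holes is an explicit rank-one tensor plus a bounded remainder. We give a short proof of their theorem. The Airy stress function splits exactly into an elementary function, which carries the whole singularity, and a clamped biharmonic function. A maximum principle with a constant independent of the domain reduces the estimate of the clamped part to one scalar bound on the boundary.
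\end{abstract}

\section{Introduction}

A thin ligament between two holes in an elastic plate can carry a stress much larger than the applied load. As the width $\ep$ of the ligament tends to zero, one would like to write the stress as an explicit singular term plus a remainder that is bounded everywhere. This paper concerns such a formula for two equal circular holes.

The model for results of this kind comes from conductivity. Between two perfectly conducting disks the electric field is generically of order $\ep^{-1/2}$ \cite{AKL}, and its singular part is a multiple of the field of two opposite point charges \cite{KLY}. For hard inclusions in plane elasticity, the upper bound $\ep^{-1/2}$ is due to Bao, Li and Li \cite{BLL}, and the singular part was identified by Kang and Yu \cite{KY}.

For two circular holes, Ling \cite{Ling} found a series solution using Jeffery's bipolar formalism \cite{Jeff}; see \cite{LRCVG} for a recent account. Zimmerman \cite{Zim} and Callias and Markenscoff \cite{CM} studied the $\ep^{-1/2}$ growth of the stress on the boundary of the holes. Lim and Yu \cite{LY} then determined the singular part in the entire exterior region. Three-dimensional cavities and soft inclusions have since been treated by Li and Zhang \cite{LZ}.

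The proof in \cite{LY}, which is the only one we know, expands Ling's series for all three stress components at every point of the domain. It develops an expansion theorem for Fourier series with slowly decaying coefficients, applies it to eight coefficient functions, and keeps track of cancellations between unbounded terms.

Our aim is to show that none of these expansions is needed. The proof rests on two facts. First, after subtracting a multiple of one elementary function, the Airy function becomes \emph{clamped}: it vanishes together with its gradient on both circles. Second, the Hessian of this clamped function is at most $1+\sqrt2$ times the maximum modulus of its Laplacian on the boundary, however narrow the gap. What remains is an upper bound for one series on the boundary, and one Riemann sum for the coefficient of the singular term. We use neither Ling's solution nor any lemma of \cite{LY}. Apart from textbook facts, we quote only Jeffery's change-of-variables formulas.

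Several ingredients come from earlier work. The auxiliary function in the maximum principle goes back to Payne \cite{Payne}. The function $\zeta\sinh\zeta$ in \eqref{Ustar}, and the strategy of separating explicit singular solutions from a no-slip remainder, appear in the study of Stokes flow by Ammari, Kang, Kim and Yu \cite{AKKY}. Summation by parts, which we use once, is also the basic tool of \cite{LY}.

Section \ref{sec:results} contains the statement of the theorem. We split the Airy function in section \ref{sec:Airy}, prove the maximum principle in section \ref{sec:max}, and combine the two in section \ref{sec:stress}. Two short computations are carried out in the appendices.

\section{Statement of results}\label{sec:results}

Let $B_1$ and $B_2$ be the disks of radius $r$ with centers $(-r-\ep/2,0)$ and $(r+\ep/2,0)$, and put $\Omega=\RR^2\setminus\overline{B_1\cup B_2}$. Fix Lam\'e constants with $\mu>0$ and $\lambda+\mu>0$. The displacement $\Bu$ and the stress $\sigma=\lambda(\nabla\cdot\Bu)\BI+\mu(\nabla\Bu+\nabla\Bu^T)$ satisfy
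\begin{equation}\label{problem}
\begin{cases}
\nabla\cdot\sigma=0 &\text{in }\Omega,\\
\sigma\nu=0 &\text{on }\p\Omega,\\
\Bu(\Bx)-\Bu_0(\Bx)=O(|\Bx|^{-1}) &\text{as }|\Bx|\to\infty,
\end{cases}
\qquad \Bu_0(\Bx)=\frac{\Bx}{2(\lambda+\mu)},
\end{equation}
where $\Bx=(x,y)$ and $\nu$ is the unit normal. For each $\ep>0$ this classical problem has a unique solution, which is smooth up to the boundary (see \cite{Mus}). Matrices are measured in the Frobenius norm.

Put $\alpha=\sqrt{\ep(r+\ep/4)}$, $\Bp_1=(-\alpha,0)$ and $\Bp_2=(\alpha,0)$. With $(x,y)^\perp=(-y,x)$, define
$$
\Bv(\Bx)=\frac{\Bx-\Bp_1}{|\Bx-\Bp_1|^2}-\frac{\Bx-\Bp_2}{|\Bx-\Bp_2|^2},\qquad \Bw=\Bv^\perp,
$$
and
\begin{equation}\label{I0}
\Io=4\int_0^\infty\frac{\sinh^2t-t^2}{t^3(\sinh 2t+2t)}\,dt .
\end{equation}
We prove the following theorem in subsection \ref{subsec:proof}.

\begin{theorem}[{Lim and Yu \cite[Theorem 2.1]{LY}}]\label{thm:main}
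The stress of the solution to \eqref{problem} satisfies
$$
\sigma=\frac{r}{\Io}\,|\Bv|\,\frac{\Bw}{|\Bw|}\otimes\frac{\Bw}{|\Bw|}+\sigma_b\quad\text{in }\overline\Omega,
\qquad \|\sigma_b\|_{L^\infty(\Omega)}\le C,
$$
for every $\ep>0$, where $C$ is an absolute constant.
\end{theorem}

\begin{cor}
As $\ep/r\to0$,
$$
\sigma(0,0)=\frac{2}{\Io}\sqrt{\frac r\ep}\;\Be_y\otimes\Be_y+O(1),\qquad
\|\sigma\|_{L^\infty(\Omega)}=\frac{2}{\Io}\sqrt{\frac r\ep}+O(1).
$$
\end{cor}

\begin{proof}
At the origin $\Bw=(2/\alpha)\Be_y$, where $\Be_y=(0,1)$. By \eqref{vw} below, the maximum of $|\Bv|=|\Bw|$ on $\overline\Omega$ is $(2+\ep/(2r))/\alpha$. Finally, $r/\alpha=\sqrt{r/\ep}\,(1+O(\ep/r))$.
\end{proof}

\begin{remark}
In \cite[(2.4)]{LY} the factor in front of the integral \eqref{I0} is printed as $1/4$. This is a misprint: comparing Lemma 3.1 of that paper with the last line of its proof in Appendix A gives the factor $4$. Since the leading term is unbounded as $\ep\to0$, the theorem can hold for only one value of $\Io$, and our proof confirms \eqref{I0}.
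\end{remark}

\section{Splitting of the Airy stress function}\label{sec:Airy}

\subsection{Bipolar coordinates}

Define $\zeta\in\RR$ and $\theta\in\RR/2\pi\ZZ$ by $x+iy=\alpha\coth\frac{\zeta-i\theta}{2}$, and let $h=\cosh\zeta-\cos\theta$. Then
\begin{equation}\label{coords}
x=\frac{\alpha\sinh\zeta}{h},\qquad y=\frac{\alpha\sin\theta}{h},\qquad
|\Bx|^2=\frac{\alpha^2(\cosh\zeta+\cos\theta)}{h}.
\end{equation}
Let $s>0$ be given by $\sinh s=\alpha/r$, so that $\cosh s=1+\ep/(2r)$. The set $\overline\Omega\cup\{\infty\}$ becomes the cylinder $\{|\zeta|\le s\}$, with $\infty$ at $(\zeta,\theta)=(0,0)$. The two circles are $\{\zeta=\pm s\}$, and the $y$-axis lies on $\{\zeta=0\}$. Moreover,
\begin{equation}\label{vw}
\Bv=\nabla\zeta,\qquad \Bw=-\nabla\theta,\qquad |\Bv|=|\Bw|=h/\alpha .
\end{equation}
In the orthonormal frame $\Be_\zeta=\nabla\zeta/|\nabla\zeta|$, $\Be_\theta=\nabla\theta/|\nabla\theta|$, the leading term in Theorem \ref{thm:main} is therefore
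\begin{equation}\label{leading}
\frac{h}{\Io\sinh s}\,\Be_\theta\otimes\Be_\theta .
\end{equation}

The stress generated by an Airy function $\chi$ is
$$
\sigma[\chi]=\begin{bmatrix}\chi_{yy}&-\chi_{xy}\\-\chi_{xy}&\chi_{xx}\end{bmatrix}.
$$
It has the same norm and trace as the Hessian $D^2\chi$. Write $\chi=\alpha^2U/h$. Jeffery's formulas \cite{Jeff} state that $\Delta^2\chi=0$ if and only if
$$
LU:=\big[(\p_\zeta^2+\p_\theta^2)^2-2\p_\zeta^2+2\p_\theta^2+1\big]U=0,
$$
and that the components of $\sigma[\chi]$ are given by
\begin{equation}\label{Jeffery}
\begin{gathered}
\sigma_{\zeta\zeta}=hU_{\theta\theta}-\sinh\zeta\,U_\zeta-\sin\theta\,U_\theta+\cosh\zeta\,U,\\
\sigma_{\theta\theta}-\sigma_{\zeta\zeta}=h\,(U_{\zeta\zeta}-U_{\theta\theta}-U),\qquad
\sigma_{\zeta\theta}=-hU_{\zeta\theta}.
\end{gathered}
\end{equation}
We write $U_n(\zeta)=\frac1{2\pi}\int_{-\pi}^{\pi}Ue^{-in\theta}\,d\theta$ for Fourier coefficients. On the $n$-th coefficient, $L$ acts as
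$$
L_n=\p_\zeta^4-2(n^2+1)\p_\zeta^2+(n^2-1)^2=\big(\p_\zeta^2-(n+1)^2\big)\big(\p_\zeta^2-(n-1)^2\big).
$$

\subsection{The scalar problem}

We first translate \eqref{problem} into conditions on $U$.

\begin{lemma}\label{lem:U}
The stress of the solution to \eqref{problem} is $\sigma[\chi]$ for a biharmonic function $\chi=\alpha^2U/h\in C^\infty(\overline\Omega)$. The function $U$ is continuous on the cylinder, and for some constants $\beta$ and $c$:
\begin{itemize}
\item[\rm(i)] $U-\beta\sinh|\zeta|$ vanishes together with its gradient at $\zeta=\pm s$;
\item[\rm(ii)] $U(0,0)=1$, and $LU=4\pi c\,\delta_{(0,0)}$ in the sense of distributions;
\item[\rm(iii)] $U_0''(0)=U_0(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
All parameters are fixed in this proof, and implied constants may depend on them.

(i) The forms $\sigma_{yy}dx-\sigma_{xy}dy$ and $\sigma_{xx}dy-\sigma_{xy}dx$ are closed and vanish along both circles. So they are the differentials of functions $\chi_1,\chi_2$ that are constant on each circle. The closed form $\chi_1dx+\chi_2dy$ then has no periods, and its primitive $\chi$ satisfies $\sigma=\sigma[\chi]$. The function $\Delta\chi=2(\lambda+\mu)\nabla\cdot\Bu$ is harmonic. By uniqueness, $\sigma$ is invariant under reflection in either axis, so by averaging we may take $\chi$ even in $x$ and in $y$. After adding a constant, $\chi$ then agrees to first order on $\p\Omega$ with a multiple of $|x|$. By \eqref{coords}, this is (i).

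(ii) Let $\psi=\chi-|\Bx|^2/2$. Interior estimates for $\Bu-\Bu_0$ give $D^2\psi=O(|\Bx|^{-2})$ at infinity. Since $\nabla\psi$ is odd, integration along a half circle from $-\Bx$ to $\Bx$ gives $\nabla\psi=O(|\Bx|^{-1})$, and hence $\psi=O(\log|\Bx|)$. As $\rho=\sqrt{\zeta^2+\theta^2}\to0$, $|\Bx|$ is comparable to $\rho^{-1}$ and $\p^k_{\zeta,\theta}\Bx=O(\rho^{-1-k})$. So \eqref{coords} and the chain rule give
\begin{equation}\label{W}
U=\tfrac12(\cosh\zeta+\cos\theta)+W,\qquad
\p^k_{\zeta,\theta}W=O(\rho^{2-k}|\log\rho|),\quad k=0,1,2,
\end{equation}
where $W=h\psi/\alpha^2$. In particular $U$ is $C^1$ and $U(0,0)=1$.

The distribution $LU=LW$ is supported at $(0,0)$, so it is a finite combination of $\delta_{(0,0)}$ and its derivatives. By \eqref{W}, its value on a test function $\eta(\zeta/t,\theta/t)$ is $O(|\log t|)$ as $t\to0$. A derivative of order $k\ge1$ would contribute a multiple of $t^{-k}$, so none occurs.

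(iii) Since $\sigma_{xx}=1+\psi_{yy}$, Hooke's law can be written as
$$
\p_y\Big[(\Bu-\Bu_0)\cdot\Be_y-\frac{\psi_y}{2(\lambda+\mu)}\Big]
=\frac{\lambda+2\mu}{4\mu(\lambda+\mu)}\,(\sigma_{yy}-\sigma_{xx}).
$$
The bracket tends to zero at both ends of the $y$-axis. On that axis $\Be_\theta=\pm\Be_y$ and the length element is $\alpha\,d\theta/h$. Thus, by \eqref{Jeffery},
$$
0=\int_{\RR}(\sigma_{yy}-\sigma_{xx})\big|_{x=0}\,dy
=\alpha\int_{-\pi}^{\pi}(U_{\zeta\zeta}-U_{\theta\theta}-U)\big|_{\zeta=0}\,d\theta
=2\pi\alpha\,(U_0''-U_0)(0).
$$
The last step is valid because $U$ is $C^1$ and, by \eqref{W}, its second derivatives have the integrable majorant $O(1+|\log|\theta||)$.
\end{proof}

\subsection{The singular part and the clamped part}

Consider $\chi_*=\alpha^2U_*/h$, where
\begin{equation}\label{Ustar}
U_*(\zeta)=\zeta\sinh\zeta+\sinh^2s\,\cosh\zeta .
\end{equation}
We have $U_*''-U_*=2\cosh\zeta$. Hence $LU_*=0$, and \eqref{Jeffery} gives
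\begin{equation}\label{sigmastar}
\sigma[\chi_*]=2h\cosh\zeta\;\Be_\theta\otimes\Be_\theta+(\sinh^2s-\sinh^2\zeta)\,\BI .
\end{equation}
For small $s$, this already has the shape of \eqref{leading}.

To describe the rest of $\chi$, let $S(t)=(\sinh t)/t$ and set
$$
f(t,s)=\frac{S(t)}{S(2t)+S(2s)},\qquad
F(t,s)=\frac{S(t)^2-S(s)^2}{2(t^2-s^2)\,\big(S(2t)+S(2s)\big)},
$$
with removable singularities filled in. For fixed $s$ we have $F(t,s)=O(|t|^{-3})$ as $|t|\to\infty$. These functions arise from the following one-dimensional Green function, which is computed in Appendix \ref{app:green}.

\begin{lemma}\label{lem:green}
For each $n\in\ZZ$, the problem $L_ng=2\delta_0$ in $(-s,s)$, $g(\pm s)=g'(\pm s)=0$, has a unique solution $g_n$. It satisfies
$$
g_n''(\pm s)=f(ns,s)\sinh s,\qquad g_n(0)=s^3F(ns,s),\qquad
(g_0''-g_0)(0)=-\frac{2\sinh^2s}{\sinh2s+2s}.
$$
\end{lemma}

\begin{prop}\label{prop:split}
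We have $\chi=b\chi_*+\phi$, where $\phi$ is biharmonic in $\Omega$ and
\begin{equation}\label{hoop}
\nabla\phi=0,\qquad \Delta\phi=c\,h\sinh s\sum_{n\in\ZZ}f(ns,s)e^{in\theta}\qquad\text{on }\p\Omega .
\end{equation}
The constants $b$ and $c$ are determined by
\begin{equation}\label{bc}
b=\frac{c\sinh^2s}{\sinh2s+2s},\qquad b\sinh^2s+c\,s^3\sum_{n\in\ZZ}F(ns,s)=1 .
\end{equation}
\end{prop}

\begin{proof}
The function $U_*$ is even, and
$$
\big(U_*(s),U_*'(s)\big)=(s+\sinh s\cosh s)\,(\sinh s,\cosh s).
$$
By Lemma \ref{lem:U}(i) we can therefore choose $b$ so that $V=U-bU_*$ vanishes together with its gradient at $\zeta=\pm s$. Then $\phi=\alpha^2V/h$ is clamped, and \eqref{Jeffery} gives $\Delta\phi=hV_{\zeta\zeta}$ on $\p\Omega$.

By Lemma \ref{lem:U}(ii), $L_nV_n=2c\,\delta_0$. Hence $V_n=cg_n$, and \eqref{hoop} follows from Lemma \ref{lem:green}. Lemma \ref{lem:U}(iii) now reads $2b+c(g_0''-g_0)(0)=0$, which is the first equation in \eqref{bc}. The second is $U(0,0)=1$, since the continuous function $V(0,\cdot)$ is the sum of its absolutely convergent Fourier series.
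\end{proof}

The series in \eqref{hoop} is the one in Ling's formula for the hoop stress, and $c/2$ is his constant $K$ (see \cite{Ling} and \cite[section 3.3]{LY}). The sum in \eqref{bc} is a Riemann sum. This leads to the next lemma, which is proved in Appendix \ref{app:bc}. From now on, $C$ and all implied constants are absolute.

\begin{lemma}\label{lem:bc}
For all $s>0$ we have $0<b\sinh^2s\le1$ and $0<c\sinh^2s\le C$. As $s\to0$,
$$
2b=\frac1{\Io s}+O(1).
$$
\end{lemma}

\section{A maximum principle for the Hessian}\label{sec:max}

The trace $\Delta\phi$ of $\sigma[\phi]$ is harmonic, so it is controlled by its boundary values. For a clamped function the whole tensor is controlled by the same values. The constant does not involve the domain, and so it is unaffected by the closing of the gap.

\begin{theorem}\label{thm:max}
Let $\Omega\subset\RR^2$ be any exterior domain with smooth, compact, nonempty boundary. Suppose that $\phi\in C^3(\overline\Omega)$ is biharmonic, that $\nabla\phi=0$ on $\p\Omega$, and that $D^2\phi\to\kappa\BI$ at infinity for some $\kappa\in\RR$. Then
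$$
\sup_\Omega|D^2\phi|\le(1+\sqrt2)\max_{\p\Omega}|\Delta\phi| .
$$
\end{theorem}

\begin{proof}
Put $T=\Delta\phi$, $M=\max_{\p\Omega}|T|$ and $N=\sup_\Omega|D^2\phi|<\infty$. Since $T$ is bounded and harmonic, $T(\Bx/|\Bx|^2)$ extends harmonically across the origin. Therefore $|T|\le M$ in $\Omega$, $2|\kappa|\le M$, and $|\Bx||\nabla T|\to0$ at infinity.

Following Payne \cite{Payne}, consider
$$
P=|D^2\phi|^2-\nabla\phi\cdot\nabla T .
$$
In $\Delta P$ the two terms $\pm2\sum_{i,j}\phi_{ij}T_{ij}$ cancel, and we are left with
$$
\Delta P=2\sum_{i,j,k}\phi_{ijk}^2-\sum_k(\phi_{11k}+\phi_{22k})^2\ge0 .
$$
On $\p\Omega$ the tangential derivative of $\nabla\phi$ vanishes, so $D^2\phi=T\,\nu\otimes\nu$ and $P=T^2\le M^2$. At infinity $\nabla\phi$ grows at most linearly, so $P\to2\kappa^2\le M^2$. Hence $P\le M^2$ in $\Omega$.

Let $\Bx\in\Omega$ be at distance $d$ from $\p\Omega$. Integrating $D^2\phi$ along the segment from a nearest boundary point gives $|\nabla\phi(\Bx)|\le Nd$. The interior gradient estimate for harmonic functions gives $|\nabla T(\Bx)|\le2M/d$. The distance cancels in the product, and
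$$
|D^2\phi(\Bx)|^2=P(\Bx)+\nabla\phi(\Bx)\cdot\nabla T(\Bx)\le M^2+2MN .
$$
Thus $N^2\le M^2+2MN$, that is, $N\le(1+\sqrt2)M$.
\end{proof}

\section{Asymptotics of the stress tensor}\label{sec:stress}

\subsection{Boundedness of the clamped part}

\begin{prop}\label{prop:bounded}
The function $\phi$ of Proposition \ref{prop:split} satisfies $|\sigma[\phi]|\le C$ in $\overline\Omega$ for all $s>0$.
\end{prop}

\begin{proof}
At infinity $\sigma\to\BI$, while $\sigma[\chi_*]\to\sinh^2s\,\BI$ by \eqref{sigmastar}. So Theorem \ref{thm:max} applies to $\phi$, and it suffices to bound $\Delta\phi$ on $\p\Omega$.

Write $f=f(\cdot,s)=S/Q$, where $Q(t)=S(2t)+S(2s)$. From $S(t)=\int_0^1\cosh(t\tau)\,d\tau$ we get $|S'|,|S''|\le S$, and hence $|Q'|\le2Q$ and $|Q''|\le4Q$. Consequently
$$
0<f(t)\le\frac{S(t)}{S(2t)}=\frac1{\cosh t},\qquad |f''|\le17f,
$$
the second bound by the quotient rule. With $f_n=f(ns)$, it follows that $\sum_nf_n\le1+\pi/s$ and $\int_\RR|f''|\le17\pi$.

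On $\p\Omega$ we have $h=(\cosh s-1)+(1-\cos\theta)$, so
$$
h\sum_{n\in\ZZ}f_ne^{in\theta}=\sum_{n\in\ZZ}\Big[(\cosh s-1)f_n-\tfrac12(f_{n+1}-2f_n+f_{n-1})\Big]e^{in\theta}.
$$
The second difference equals $\int_\RR(s-|t-ns|)_+f''(t)\,dt$, and the weights $(s-|t-ns|)_+$ add up to $s$. Using $\cosh s-1=\sinh s\tanh(s/2)$, we obtain
$$
\Big|h\sum_{n\in\ZZ}f_ne^{in\theta}\Big|\le(\cosh s-1)\Big(1+\frac\pi s\Big)+\frac{17\pi s}2\le(1+9\pi)\sinh s .
$$
By \eqref{hoop} and Lemma \ref{lem:bc}, $|\Delta\phi|\le(1+9\pi)\,c\sinh^2s\le C$ on $\p\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}

Subtract \eqref{leading} from $\sigma=b\,\sigma[\chi_*]+\sigma[\phi]$. By \eqref{sigmastar},
$$
\sigma_b=\sigma[\phi]+b(\sinh^2s-\sinh^2\zeta)\,\BI
+\Big(2b\cosh\zeta-\frac1{\Io\sinh s}\Big)h\;\Be_\theta\otimes\Be_\theta .
$$
The first term is bounded by Proposition \ref{prop:bounded}. The second is bounded because $|\zeta|\le s$ and $0<b\sinh^2s\le1$.

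For the third term, note that $0\le h\le2\cosh s$, and fix a small absolute constant $s_0>0$. If $s\le s_0$, then $\cosh\zeta=1+O(s^2)$, and the bracket is $O(1)$ by Lemma \ref{lem:bc}. If $s\ge s_0$, then $b\sinh^2s\le1$ bounds the whole term by $4\coth^2s_0+2\Io^{-1}\coth s_0$. This proves the theorem. \qed

\appendix

\section{Proof of Lemma \ref{lem:green}}\label{app:green}

The difference $g$ of two solutions is smooth, and integration by parts gives
$$
\int_{-s}^s\Big(|g''|^2+2(n^2+1)|g'|^2+(n^2-1)^2|g|^2\Big)\,d\zeta=0 .
$$
This proves uniqueness.

For existence we treat $n$ as a real parameter. The function $g_n$ constructed below depends smoothly on $n$, so the formulas extend to $n=0,\pm1$ by continuity. Put
$$
p=\sinh t\,\frac{\sinh nt}{n},\quad q=\cosh t\cosh nt,\quad
X=\sinh t\cosh nt,\quad Y=\cosh t\,\frac{\sinh nt}{n}.
$$
Then $p'=X+Y$, $q'=X+n^2Y$, $X'=q+n^2p$ and $Y'=q+p$. Hence $E(t)=\int_0^tp$ satisfies
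$$
E=\frac{X-Y}{n^2-1},\qquad E'=p,\qquad E''=X+Y,\qquad E'''=(n^2+1)p+2q .
$$
As a combination of $\sinh(n\pm1)t$, it solves $L_nE=0$. At $t=0$ we have $E=E'=E''=0$ and $E'''=2$. Using $\cosh^2-\sinh^2=1$, we find
\begin{align}
E''E'''-E'E''''&=2(p'q-pq')=\frac{\sinh2nt}{n}+\sinh2t,\label{id1}\\
(E')^2-EE''&=p^2-\frac{X^2-Y^2}{n^2-1}=\frac{t^2\big(S(nt)^2-S(t)^2\big)}{n^2-1}.\label{id2}
\end{align}
Let $d_n=2s\big(S(2ns)+S(2s)\big)>0$ be the value of \eqref{id1} at $t=s$, and define
$$
g_n(\zeta)=\frac{E'(s)\,E'(s-|\zeta|)-E''(s)\,E(s-|\zeta|)}{d_n}.
$$
This function is even, solves $L_ng_n=0$ for $\zeta\ne0$, and vanishes with its derivative at $\pm s$. Moreover $g_n'(0+)=0$, and $g_n'''(0+)=1$ by \eqref{id1}. So $g_n$ is $C^2$ and $L_ng_n=2\delta_0$.

We read off $g_n''(\pm s)=2p(s)/d_n=f(ns,s)\sinh s$, and \eqref{id2} gives $g_n(0)=s^3F(ns,s)$. For $n=0$ we have $E=t\cosh t-\sinh t$ and $E''-E=2\sinh t$. Therefore
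$$
d_0\,(g_0''-g_0)(0)=2E'(s)\cosh s-2E''(s)\sinh s=-2\sinh^2s,
$$
and $d_0=\sinh2s+2s$. \qed

\section{Proof of Lemma \ref{lem:bc}}\label{app:bc}

We have $S(t)^2=\sum_{k\ge0}a_kt^{2k}$, where the coefficients $a_k=2^{2k+1}/(2k+2)!$ are positive and decreasing. Thus
\begin{equation}\label{divided}
\frac{S(t)^2-S(s)^2}{t^2-s^2}=\sum_{j,k\ge0}a_{j+k+1}\,t^{2j}s^{2k}.
\end{equation}
In particular $F>0$. So \eqref{bc} gives $b,c>0$ and $b\sinh^2s\le1$. It also gives $c\sinh^2s\le(\sinh2s+2s)/\sinh^2s$, which is bounded when $s$ stays away from $0$.

Now let $s<1$. The sum \eqref{divided} lies between its value at $s=0$ and $(1-s^2)^{-1}$ times that value. Since $S\ge1$, it follows that
$$
\frac{F(t,0)}{S(2s)}\le F(t,s)\le\frac{F(t,0)}{1-s^2}\qquad\text{for all }t\in\RR .
$$
The function $F(t,0)$ is the integrand in \eqref{I0}. It is smooth and even, and both it and its derivative are $O(|t|^{-3})$ at infinity. Its Riemann sum with step $s$ differs from $\int_\RR F(t,0)\,dt=\Io/2$ by at most $s\int_\RR|\p_tF(t,0)|\,dt$. Hence
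$$
s\sum_{n\in\ZZ}F(ns,s)=\frac{\Io}2+O(s)\qquad\text{as }s\to0 .
$$
Substituting into \eqref{bc}, we obtain
$$
c=\frac{2}{\Io s^2}\big(1+O(s)\big),\qquad
2b=\frac{cs}2\big(1+O(s^2)\big)=\frac1{\Io s}+O(1).
$$
In particular $c\sinh^2s$ is bounded for small $s$ as well. \qed

\end{document}
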